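\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\title[Cayley graphs and digraphs of fixed valency]{Cayley graphs and digraphs of fixed valency: regular representations and sharp enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

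\begin{document}
\begin{abstract}
A Cayley graph or digraph is a \emph{regular representation} if its only automorphisms are the translations of the underlying group. We prove that, for every $r\geq2$, almost all Cayley digraphs of out-valency $r$ are regular representations. This is the directed form of a conjecture of Poto\v{c}nik, Spiga and Verret. For undirected graphs of valency $d\geq3$ and order at most $n$, we show that the number of Cayley graphs and the number of regular representations are both $n^{((d-2)/4+o(1))\log_2n}$.
\end{abstract}
\maketitle

\section{Introduction}
The graphs and digraphs that we count are finite and connected, and are taken up to isomorphism. Logarithms are to base $2$. Let $S$ be a set of non-identity elements generating a finite group $G$. The \emph{Cayley digraph} $\Cay(G,S)$ has an arc from $g$ to $sg$ for all $g\in G$ and $s\in S$. It is viewed as a graph when $S=S^{-1}$. If the right multiplications by $G$ are its only automorphisms, then it is a \emph{digraphical regular representation} (DRR) or, in the undirected case, a \emph{graphical regular representation} (GRR).

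The expectation that almost all Cayley digraphs and graphs are regular representations goes back to Babai and Godsil~\cite{BG}. With no restriction on the valency, it was confirmed by Morris and Spiga~\cite{MS} for digraphs and by Xia and Zheng~\cite{XZ} for graphs. In the same setting, Su and Xia~\cite{SX} have shown that almost all vertex-transitive graphs are Cayley graphs. These counts are dominated by dense graphs and give no information about a fixed valency, where almost all the variety comes from the choice of the group.

The fixed valency problem was posed by Poto\v{c}nik, Spiga and Verret~\cite{PSV}. Write $CAY_d(n)$ and $GRR_d(n)$ for the numbers of $d$-valent Cayley graphs and GRRs of order at most $n$. They proved that $\log CAY_d(n)$ has order of magnitude $d(\log n)^2$, and that $\log GRR_3(n)$ has order of magnitude $(\log n)^2$. They conjectured that $GRR_d(n)/CAY_d(n)\to1$ for every $d\geq3$.

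Our first theorem proves the directed form of this conjecture for every out-valency. Let $DCAY_r(n)$ and $DRR_r(n)$ be the numbers of Cayley digraphs and of DRRs of out-valency $r$ and order at most $n$.

\begin{theorem}\label{Main1}
Let $r\geq2$. Then $\log DCAY_r(n)\sim\frac{r-1}{2}(\log n)^2$, and there exists $\delta>0$ such that, for all large $n$,
$$\frac{DRR_r(n)}{DCAY_r(n)}\geq 1-n^{-\delta\log n}.$$
\end{theorem}

For undirected graphs, we determine the growth of both functions.

\begin{theorem}\label{Main2}
Let $d\geq3$. Then, as $n\to\infty$,
$$\log GRR_d(n)\sim\log CAY_d(n)\sim\frac{d-2}{4}(\log n)^2.$$
\end{theorem}

For each fixed $d$, this gives a sharp form of the bounds on $GRR_d(n)$ and $CAY_d(n)$ in~\cite[Conjecture~1.3]{PSV}. It gives the conjecture $GRR_d(n)/CAY_d(n)\to1$ only on the logarithmic scale, and we do not prove that conjecture here. The proof of Theorem~\ref{Main1} trades a free generator for an element of bounded order. In a graph, this trade gives no immediate gain when the generator is an involution, and it is unavailable when the extra automorphisms only interchange the directions $s$ and $s^{-1}$.

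Both theorems rest on an enumeration of groups. Let $g_d(m)$ be the number of groups of order $2^m$ generated by $d$ involutions.

\begin{theorem}\label{Main3}
Let $\Delta$ be the free product of $a$ groups of order $2$ and $b$ infinite cyclic groups, and suppose that $\kappa=a/2+b-1>0$. Then $\Delta$ has at most $2^{\kappa m^2/2+o(m^2)}$ normal subgroups of index at most $2^m$, and this is sharp when $ab=0$. Moreover, $g_d(m)=2^{(d-2)m^2/4+o(m^2)}$ for every $d\geq3$.
\end{theorem}

For free groups, the order of magnitude of the exponent is due to Mann~\cite{Mann} and Lubotzky~\cite{Lub}. For $p$-quotients of free groups, Jaikin-Zapirain obtained upper and lower bounds on the exponent which differ by a factor of $2$ (see~\cite[Section~4]{PSV}). The constant for $g_d(m)$ was placed between $(d-2)^2/(8d)$ and $(d-2)/2$ in~\cite[Theorem~4.1]{PSV}.

The paper is arranged as follows. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. In Section~\ref{sec:DRR}, we describe a typical finite quotient of a free group and prove Theorem~\ref{Main1}. Sections~\ref{sec:upper} and~\ref{sec:DRR} depend on the classification of the finite simple groups.

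\section{The upper bounds in Theorems~\ref{Main2} and~\ref{Main3}}\label{sec:upper}
As in~\cite{Lub,Mann}, we build a normal subgroup one chief factor at a time. Two refinements are needed to reach the correct constant. We record how each involution acts, and we use divisible coefficients, in the spirit of Green's bound on the Schur multiplier~\cite{Green}.

In this section $\Delta$ is replaced by its profinite completion, subgroups are closed and homomorphisms are continuous. Let $X$ be the set of the $a$ involutory generators. Modules are right modules. For $x\in X$, the kernels of $x-1$ and $x+1$ on a module $M$ are denoted by $M^x$ and $M^{-x}$. Dimensions are over the prime field unless another field is indicated. The \emph{degree} of an irreducible module is its dimension over its endomorphism field.

\subsection{Preliminaries}
We use the following facts about a non-abelian finite simple group $T$; see~\cite{GKKL}. The group $T$ is $2$-generated, so $|\Aut(T)|\leq|T|^2$, and there are at most two simple groups of order $|T|$. The Schur multiplier $H_2(T)$ is $2$-generated and has order $|T|^{o(1)}$. The sectional $2$-rank of $\Out(T)$ is at most $3$. Finally, $\dim H^2(T,M)\leq17.5\dim M$ for every $\F_pT$-module $M$.

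If a normal subgroup $N$ of a group $\Theta$ acts trivially on $M$, then the sequence
\begin{equation}\label{five}
H^1(\Theta,M)\to\Hom_\Theta(N,M)\to H^2(\Theta/N,M)\to H^2(\Theta,M)
\end{equation}
is exact.

\begin{lemma}\label{crude}
Let $Q=\Theta/N'$ be $g$-generated, let $L=N/N'$ be a finite minimal normal subgroup of $Q$, and let $M$ be a finite irreducible $\F_pQ$-module.
\begin{enumerate}
\item If $L$ acts non-trivially on $M$, then $\dim H^2(Q,M)=O(g\dim M)$.
\item If $L$ acts trivially, then the cokernels of $H^2(Q/L,M)\to H^2(Q,M)$ and $\Hom_\Theta(N,M)\to\Hom_\Theta(N',M)$ have dimension $O(g\log|L|_p\dim M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{five}, the second cokernel embeds in the first. By the Hochschild--Serre spectral sequence, it suffices to bound $g\dim H^1(L,M)+\dim H^2(L,M)^Q$. This is zero if $p\nmid|L|$. Otherwise, in (1) we have $L=T^\ell$, and the K\"unneth formula applies to each irreducible summand of $M|_L$.

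In (2), if $L=T^\ell$, then $H^1(L,M)=0$ and $H^2(L,M)^Q$ embeds in $\Hom(H_2(T),M)$. If $L$ is a $p$-group, then an invariant class in $H^2(L,M)$ is determined by the $p$th power of one non-zero element of $L$ and its commutators with a basis.
\end{proof}

Fix $\ep>0$ with $1/\ep$ an integer. We take $m$ large in terms of $\ep$, and the constant in a term $O(\ep\,\cdot)$ does not depend on $\ep$. The next lemma is proved in Section~\ref{sec:tech}.

\begin{lemma}\label{field}
There are an open normal subgroup $\Delta_1$ of $\Delta$ and a constant $\gamma\geq1$ with the following properties. Let $L$ and $M$ be irreducible $\F_2\Delta$-modules and let $Y=\Hom(L,M)$.
\begin{enumerate}
\item If $L$ has degree at most $\ep^{-2}$, then the group induced by $\Delta_1$ on $L$ has no composition factor of order $2$.
\item If $\dim\Hom_\Delta(L,Y)>\ep\dim Y$, then $L$ and $M$ have degree at most $\ep^{-2}$. Moreover, there is a subfield $E$ of $\End_\Delta(L)$ with $\dim_EL\leq\gamma$ such that $\varphi^{-1}(Y(x-1))$ is an $E$-subspace for all $\varphi\in\Hom_\Delta(L,Y)$ and $x\in X$.
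\end{enumerate}
\end{lemma}

\subsection{Labelled modules}
A \emph{label} on an irreducible $\F_p\Delta$-module $M$ is a choice of subspaces $U_x=U_x(M)$, for $x\in X$, with $M(x-1)\leq U_x\leq M^{-x}$. For odd $p$ there is only one label. Put
$$e=\dim M,\quad n_x=\dim U_x,\quad c_x=e-n_x,\quad\tau_x=c_x-n_x,$$
and $v(M)=(e,(\tau_x)_x)\in\mathbb{R}^{1+a}$. Equip $\mathbb{R}^{1+a}$ with the bilinear form
$$\langle v,v'\rangle=\kappa ee'-\frac12\sum_x\tau_x\tau'_x.$$
For labelled modules $L$ and $M$, with primes referring to $M$, we have
\begin{equation}\label{form}
\langle v(L),v(M)\rangle=(b-1)ee'+\sum_x(c_xn'_x+n_xc'_x).
\end{equation}
When $p=2$, we can write $M=M_f\oplus M_+\oplus M_-$ as an $\langle x\rangle$-module, where $M_f$ is free, $M_\pm$ are trivial and $U_x=M_f(x-1)\oplus M_-$. Denote the dimensions of the three summands by $2f_x$, $h_x$ and $u_x$. Then $c_x=f_x+h_x$ and $n_x=f_x+u_x$.

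Call $M$ \emph{lifted} if $\log|M|\leq\gamma^4/\ep^2$. There are finitely many lifted labelled modules. For each of them, choose an action of $\Delta$ on $\wt M=(\mathbb{Q}_p/\Z_p)^e$ whose $p$-torsion is $M$, by lifting each generator separately. When $p=2$, we lift $x$ as a permutation matrix on $M_f$ and as $\pm1$ on $M_\pm$. Put $\wt U_x=\wt M(x-1)$. If $M$ is not lifted, put $\wt M=M$ and $\wt U_x=U_x$. In both cases $\wt U_x\cap M=U_x$. For odd $p$ we have $\wt U_x=\wt M^{-x}$, while for $p=2$ we have
\begin{equation}\label{lift}
\wt M^{-x}/\wt U_x\cong\F_2^{h_x},\qquad U_x\cap\wt M(x+1)=M(x+1).
\end{equation}

Let $J_0$ be the intersection of $\Delta_1$ with the kernels of all the lifts. Let $J_{k+1}$ be the intersection of the kernels of all $\Delta$-homomorphisms from $J_k$ to the modules $\wt M$ and $\Hom(L,M)$, where $L$ and $M$ are lifted.

We claim that $\Delta/J_k$ has finite rank and involves finitely many primes. This is clear for $k=0$. If it holds for $k$, then the Sylow subgroups of $\Delta/J_k$ are finitely presented~\cite{DDMS}. Hence~\eqref{five} gives
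\begin{equation}\label{top}
\dim\Hom_\Delta(J_k,M)=O_{\ep,k}(\dim M)
\end{equation}
for every $\F_p[\Delta/J_k]$-module $M$. It follows that $J_k/J_{k+1}$ has finite rank, and the claim is proved. In particular, $\Delta/J_k$ has polynomial subgroup growth~\cite[Chapter~10]{LS}.

Now let $N$ be a normal subgroup of index at most $2^m$. Choose $1\leq k\leq1/\ep$ with $|J_kN:J_{k+1}N|\leq2^{\ep m}$, and put $J=J_k$. Let $K$ consist of the elements of $J$ that act trivially on every irreducible $\F_2[\Delta/N]$-module of degree at most $\ep^{-2}$. Choose a $\Delta$-chief series
$$J=N_0>N_1>\dots>N_t=J\cap N$$
through $K$, and put $L_i=N_{i-1}/N_i$. By Lemma~\ref{field}(1), if $L_i$ is a $2$-group then $N_{i-1}\leq K$. We label such a factor by letting $U_x(L_i)$ be spanned by the images of those commutators $[c,x]$, with $c\in K$, that lie in $N_{i-1}$. This is a label, because $x$ inverts $[c,x]$.

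For each prime $p$, define $v_p(L_i)\in\mathbb{R}^{1+a}$ as follows. If $L_i$ is a $p$-group, it is $v(L_i)$. If $L_i$ is non-abelian, $p=2$ and $a>0$, it is $(1,-\frac13,\dots,-\frac13)\log|L_i|$. Otherwise it is $0$. As $\kappa\geq a/6$, two vectors of the second kind have positive product, and a vector of the second kind satisfies
\begin{equation}\label{nonab}
\langle v_2(L_i),v(M)\rangle\geq\tfrac13\log|L_i|\sum_xc_x(M)\geq0.
\end{equation}

\subsection{The main estimate}
Let $M$ be a labelled irreducible $\F_p\Delta$-module. If $p=2$, assume that $N$ acts trivially on $M$. Let $K_M$ be the kernel of $K$ on $\wt M$. Whenever $N_i$ acts trivially on $M$, put
$$S_i=\{\phi\in\Hom_\Delta(N_i,\wt M)\mid\phi([c,x])\in\wt U_x\text{ whenever }x\in X,\ c\in K_M,\ [c,x]\in N_i\}.$$
For odd $p$ the condition on $\phi$ is vacuous. For a homomorphism with finite kernel and cokernel, we call $\log|\mathrm{coker}|-\log|\ker|$ its \emph{index}. The index is additive under composition.

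\begin{lemma}\label{step}
If $N_{i-1}$ acts trivially on $M$, then the restriction $S_{i-1}\to S_i$ has index at most $\langle v_p(L_i),v(M)\rangle\log p+\eta_i$, where $\eta_i\geq0$ and $\sum_i\eta_i=O(\ep m\log|M|)$.
\end{lemma}
\begin{proof}
Write $L=L_i$, and let primes refer to $M$. Let $\mathcal{E}$ be the group of classes of central extensions of $L$ by $\wt M$ with a compatible action of $\Delta$. Pushing out $N_{i-1}$ along $\phi\in S_i$ gives a class in $\mathcal{E}$, which is zero exactly when $\phi$ extends to an element of $\Hom_\Delta(N_{i-1},\wt M)$. Let $\cO\leq\mathcal{E}$ be the group of classes so obtained. Let $S^+$ be the preimage of $S_i$ in $\Hom_\Delta(N_{i-1},\wt M)$. The index to be bounded is
\begin{equation}\label{index}
\log|S^+:S_{i-1}|+\log|\cO|-\log|\Hom_\Delta(L,M)|.
\end{equation}

\emph{The first term.} This is zero unless $p=2$ and $N_{i-1}\leq K$, so assume both. For $x\in X$, put $D=\{c\in K_M\mid[c,x]\in N_{i-1}\}$ and $D'=\{c\in K_M\mid[c,x]\in N_i\}$. For $\phi\in S^+$, the map $c\mapsto\phi([c,x])$ induces a homomorphism $D\to\wt M^{-x}/\wt U_x\cong\F_2^{h'_x}$, which is trivial on $D'N_{i-1}$. These homomorphisms vanish for all $x$ exactly when $\phi\in S_{i-1}$.

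If $|L|$ is odd, then $D=D'N_{i-1}$ by Sylow's theorem, and the first term is zero. If $L$ is a $2$-group, then $|D:D'|\leq|U_x(L)|$ and $|D'N_{i-1}:D'|=|L(x-1)|$. Thus $|D:D'N_{i-1}|\leq2^{u_x}$, and the first term is at most $\sum_xu_xh'_x$.

If $L=T^\ell$, then $D'$ contains the centraliser of $L$ in $D$. Hence the homomorphisms factor through a subgroup of $\Out(T)\wr\Sym(\ell)$. An elementary abelian $2$-quotient of a subgroup of $\Sym(\ell)$ has rank at most $\ell/2$~\cite{KP}. The sectional $2$-rank of $\Out(T)$ is at most $\frac13\log|T|-\frac12$; this needs checking only for the six simple groups of order less than $2^{10.5}$. So the first term is at most $\frac13\log|L|\sum_xh'_x$, and~\eqref{nonab} applies.

\emph{Factors that are not $p$-groups.} Here $\Hom(L,\wt M)=0$, so $\cO$ embeds in $H^2(L,\wt M)^\Delta$. This is zero if $L$ is abelian, and has order at most $|H_2(T)|^{\dim M}$ if $L=T^\ell$. Distinct non-abelian factors in the series have distinct centralisers, so boundedly many of them have any given order. Hence the sum of the numbers $\log|H_2(T)|$ is $o(m)$, and the lemma holds for these factors.

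\emph{Factors that are $p$-groups.} For a class in $\mathcal{E}$, write $\tilde l$ for a lift of $l\in L$ and define
\begin{align*}
\delta_x&:L^x\to\wt M^{-x}/\wt U_x,&l&\mapsto[\tilde l,x],\\
\theta_x&:L^{-x}\to\wt M^x/\wt M(x+1),&l&\mapsto\tilde l\,\tilde l^x.
\end{align*}
Both functions depend additively on the class, and both are zero if $p$ is odd. If $p=2$, we compose $\theta_x$ with a fixed projection of its target onto the image of $U_x(M)$, and keep the same name. Let $\cS\leq\mathcal{E}$ be defined by the conditions $\delta_x=0$ and $\theta_x(U_x(L))=0$, for all $x$. Let $\cS^{ab}$ consist of the abelian extensions in $\cS$.

For a class in $\cO$ we have $\delta_x=0$, by the definition of $S_i$. Moreover, $\theta_x$ vanishes on the image of each commutator $[c,x]$ in $N_{i-1}$. For an abelian extension $\theta_x$ is additive, so the abelian classes in $\cO$ lie in $\cS^{ab}$. We show in Section~\ref{sec:tech} that in fact
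\begin{equation}\label{comp}
|\cO|\leq p^{\ep ee'}|\cS^{ab}|.
\end{equation}

Let $\cS^0$ consist of the classes in $\cS^{ab}$ that split as abelian groups. If $M$ is lifted, then $\cS^0=\cS^{ab}$, as $\wt M$ is divisible. Otherwise, the $p$th power map gives
$$\log|\cS^{ab}:\cS^0|\leq\log|\Hom_\Delta(L,M)|\leq\log|L|\leq\ep\log|L|\log|M|.$$
A class in $\cS^0$ is described by one map $\xi\in\Hom(L,M)$ for each generator of $\Delta$, modulo coboundaries. The coboundaries form a space of dimension $ee'-\dim\Hom_\Delta(L,M)$. For a generator of infinite order, $\xi$ is arbitrary. For $x\in X$ and odd $p$, it ranges over a space of dimension $c_xn'_x+n_xc'_x$. For $x\in X$ and $p=2$, by~\eqref{lift} it is an $\langle x\rangle$-homomorphism with $\xi(L^x)\leq U_x(M)$ and $\xi(U_x(L))\leq M(x+1)$. Such maps form a space of dimension
$$f_xe'+h_xn'_x+u_xf'_x=c_xn'_x+n_xc'_x-u_xh'_x.$$
Substituting in~\eqref{index} and using~\eqref{form} gives the result, with $\eta_i=2\ep\log|L|\log|M|$.
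\end{proof}

\begin{proposition}\label{main}
If $N_i$ acts trivially on $M$, then the $p$-torsion subgroup of $S_i$ satisfies
$$\log|S_i[p]|\leq\log p\sum_{j\leq i}\langle v_p(L_j),v(M)\rangle+O(\ep m\log|M|).$$
\end{proposition}
\begin{proof}
Let $i_0$ be the least index such that $N_{i_0}$ acts trivially on $M$. Then $S_{i_0}$ has rank $O_\ep(\dim M)$. This follows from~\eqref{top} if $i_0=0$, and from~\eqref{five} and Lemma~\ref{crude}(1) otherwise.

Consider the kernel of $S_{i_0}\to S_i$. If $M$ is lifted, then $i_0=0$ and every element of the kernel factors through $J/J_{k+1}(J\cap N)$. This group has order at most $2^{\ep m}$, so the kernel has order at most $2^{\ep m\dim M}$. If $M$ is not lifted, then the kernel has order at most $\prod_j|\Hom_\Delta(L_j,M)|\leq2^m\leq|M|^{\ep m}$. Lemma~\ref{step} now bounds the cokernel, and we obtain the inequality with the sum restricted to $i_0<j\leq i$.

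It remains to show that the omitted terms contribute at least $-O(\ep m\log|M|)$. Apply the restricted inequality, with $i_0$ in place of $i$, to the one-dimensional labelled modules on which each generator acts as $\pm1$. The group $J$ acts trivially on these, so no terms are omitted, and the left side is non-negative. Their vectors are all the vectors $(1,\pm1,\dots,\pm1)$, and $v(M)/\dim M$ is a convex combination of them. The result follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{Main2} and~\ref{Main3}]
There are $2^{O(m\log m)}$ choices for $J$, for $JN$, for the position of $K$ in the series, for the abstract groups $L_i$ and for the vectors $v_p(L_i)$. Fix these. We choose the subgroups $N_iN$ and the labels in turn.

If $L_i$ is non-abelian, then $N_iN$ is determined by $N_{i-1}N$ and a homomorphism $\Delta\to\Aut(L_i)$. These steps contribute $2^{O(m\log m)}$ choices in total.

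Suppose that $|L_i|=p^e$. As $L_i$ is an irreducible module for $\Delta/N_{i-1}N$, the number of choices for this module is at most $\min\{2^m,p^{(a+b)e^2}\}\leq|L_i|^{O(\sqrt m)}$. For $p=2$ there are $O(2^{\sum h_xu_x})$ labels with the prescribed dimensions. For odd $p$, put $f_x=\min\{c_x,n_x\}$ and $h_xu_x=0$. In both cases
$$\tfrac12\langle v(L_i),v(L_i)\rangle-\sum_xh_xu_x=\tfrac{b-1}2e^2+\sum_xf_x(e-f_x)\geq-\tfrac12.$$
Indeed, $f_x\leq e/2$, and if $b=0$ and $e>1$ then $\sum_xf_x\geq e$, because the generators have no common eigenvector. So there are $O(p^{(\langle v(L_i),v(L_i)\rangle+1)/2})$ labels.

Finally, $N_iN$ is the kernel of a $\Delta$-homomorphism from $N_{i-1}N$ to $M=L_i$, whose restriction to $N_{i-1}$ lies in $S_{i-1}[p]$. The restriction determines it up to $|M|^{O_\ep(1)}$ choices, since $N_{i-1}N/N_{i-1}\cong JN/J$.

Put $w_p=\sum_iv_p(L_i)$, and let $e_p$ be its first coordinate. Then $\sum_pe_p\log p\leq m$. Apply Proposition~\ref{main} at each step, and add the missing products that involve non-abelian factors, all of which are non-negative. The logarithm of the number of subgroups $N$ is then at most
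$$\sum_p\tfrac12\langle w_p,w_p\rangle\log p+O(\ep m^2)\leq\tfrac\kappa2\sum_pe_p^2\log p+O(\ep m^2)\leq\tfrac\kappa2m^2+O(\ep m^2).$$
This gives the upper bounds in Theorem~\ref{Main3}. Every $d$-valent Cayley graph comes from a normal subgroup of a group $\Delta$ with $a+2b=d$, and then $\kappa=(d-2)/2$. This gives the upper bound in Theorem~\ref{Main2}.
\end{proof}

We record the free case for later use. Let $2^{\mu_p(N)}$ be the product of the orders of the abelian $p$-factors in a chief series of $\Delta/N$.

\begin{corollary}\label{free}
Suppose that $a=0$, and consider normal subgroups of index at most $2^m$.
\begin{enumerate}
\item If $M$ is an irreducible $\F_p[\Delta/N]$-module, then $$\log|\Hom_\Delta(N,M)|\leq\kappa\mu_p(N)\dim M+o(m)\log|M|.$$
\item Given $N_0$ and the abstract groups $L_i$, there are at most $2^{\kappa\sigma+o(m^2)}$ chief series $N_0>\dots>N_t$ with factors $L_i$. Here $\sigma=\sum_i\mu_{p_i}(N_{i-1})\dim L_i$, where the sum is over the abelian factors and $p_i$ is the exponent of $L_i$.
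\end{enumerate}
\end{corollary}
\begin{proof}
For (1), restrict to $J\cap N$ and use Proposition~\ref{main}. Part (2) follows from (1) by the count just given.
\end{proof}

\subsection{Technicalities: Lemma~\ref{field} and inequality~\eqref{comp}}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{field}]
Over $\overline\F_2$, write $\overline L=\bigoplus_iL^{(i)}$ and $\overline M=\bigoplus_jM^{(j)}$, as sums of distinct Frobenius twists of an irreducible module. Then
\begin{equation}\label{twists}
\dim\Hom_\Delta(L,Y)=\sum_{i,j}\dim\Hom_\Delta\bigl(\overline L,(L^{(i)})^*\otimes M^{(j)}\bigr),
\end{equation}
and each term is at most $\dim M^{(j)}$. Under the hypothesis of (2), it follows that $L$ has degree at most $1/\ep$, and then that $M$ has degree at most $\ep^{-2}$.

Now let $L$ and $M$ have degree at most $\ep^{-2}$. The group induced on $L\oplus M$ has bounded degree over $\overline\F_2$ and has no non-trivial normal $2$-subgroup. By the theorem of Larsen and Pink~\cite[Theorem~0.2]{LP}, it has a normal subgroup of bounded index which is a central product of an abelian group of odd order and boundedly many quasisimple groups of Lie type in characteristic $2$. The components of bounded order have a centraliser of bounded index. So, for any $h_0$, we can choose $\Delta_1$ whose image always has this form, with each component defined over a field $\F_{2^h}$ with $h\geq h_0$. This proves (1).

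Suppose that the product $\Pi$ of the components acts non-trivially on $M$. By Clifford's theorem, the irreducible $\Pi$-constituents of $\overline L$ have a common dimension $w$, and those of $\overline M$ have a common dimension $w'>1$. By Steinberg's tensor product theorem~\cite{St}, the irreducible modules of a component are the tensor products of twists of basic modules, with one factor for each twist in $\Z/h\Z$. The constituents of $L^{(i)}$ and $M^{(j)}$ involve boundedly many twists non-trivially, and increasing $i$ shifts those of $L^{(i)}$. Hence, for all but a proportion $O_\ep(1/h_0)$ of the pairs $(i,j)$, the two sets of twists are disjoint for every component. For these pairs, all $\Pi$-constituents of $(L^{(i)})^*\otimes M^{(j)}$ have dimension $ww'>w$, and the term in~\eqref{twists} is zero. For large $h_0$, this contradicts the hypothesis of (2).

Thus, in (2), $\Delta_1$ induces an abelian group of odd order on $M$, and $L\oplus Y$ is a semisimple $\Delta_1$-module. The algebra generated by $\Delta_1$ on $L$ is therefore a direct factor of the algebra it generates on $L\oplus Y$. Let $E$ be the set of $\Delta$-fixed elements of this factor. It is a subfield of $\End_\Delta(L)$. It also acts on $Y$, commuting with $\Delta$ and with every $\varphi$, so $\varphi^{-1}(Y(x-1))$ is an $E$-subspace.

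Finally, $\dim E$ is the number of $\Delta$-orbits on the isomorphism types of irreducible $\Delta_1$-constituents of $\overline L$. Each orbit has at most $|\Delta:\Delta_1|$ members. By Frobenius reciprocity, each type has multiplicity at most $|\Delta:\Delta_1|$. So we may take $\gamma=|\Delta:\Delta_1|^2/\ep$.
\end{proof}

\begin{proof}[Proof of~\eqref{comp}]
A class $\zeta\in\mathcal{E}$ has a commutator form $\beta_\zeta:L\times L\to M$. If $g\in\Delta$ acts trivially on $L$ and $\wt M$, let $\psi_\zeta(g)\in Y=\Hom(L,M)$ be the map $l\mapsto[\tilde l,g]$. Then $\psi_\zeta$ is a $\Delta$-homomorphism. For $\zeta\in\cO$, the group $N_{i-1}$ acts on the extension by inner automorphisms, so
\begin{equation}\label{inner}
\psi_\zeta(g)(l)=\beta_\zeta(l,gN_i)\qquad(g\in N_{i-1},\ l\in L).
\end{equation}

Suppose that $p$ is odd, and let $\zeta'$ be the pullback of $\zeta$ along $l\mapsto-l$. Then $\zeta-\zeta'\in\cS^{ab}$. If $\zeta\in\cO$ and $\zeta=\zeta'$, then $\psi_\zeta=0$. By~\eqref{inner}, $\zeta$ is abelian, so $\zeta'=-\zeta$ and $\zeta=0$. Hence $|\cO|\leq|\cS^{ab}|$.

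Now let $p=2$. If $\dim\Hom_\Delta(L,Y)\leq\ep ee'$, then there are at most $2^{\ep ee'}$ forms and we are done. If $e\leq\gamma^2/\ep$ and $\beta_\zeta\neq0$, then $L$ and $M$ are lifted. In that case $\psi_\zeta$ is defined on $J_0$ and vanishes on $J_1$, so $\zeta\notin\cO$ by~\eqref{inner}. We may therefore assume that $e>\gamma^2/\ep$ and that Lemma~\ref{field}(2) applies. In particular, $K$ acts trivially on $L$ and $\wt M$.

Let $V_x$ be the $E$-span of $U_x(L)$, and let $\cS^*\leq\cS$ be defined by the conditions $\theta_x(V_x)=0$. The group $E^\times$ acts on $\cS^*$ by pullback. We claim that $\cO\leq\cS^{ab}+\cS^*$. Let $\zeta\in\cO$. If $z$ is the image of $[c,x]$ with $c\in K$, then $\beta_\zeta(\cdot,z)=\psi_\zeta(c)(x-1)$. By Lemma~\ref{field}(2), $\beta_\zeta(\cdot,z)\in Y(x-1)$ for all $z\in V_x$. Hence $\beta_\zeta(V_x,V_x)\leq M(x+1)$, and so $\theta_x$ is additive on $V_x$. It also vanishes on $L(x-1)$. There is therefore a class which is split as an abelian group, has $\delta_x=0$, and has the same restrictions $\theta_x|_{V_x}$ as $\zeta$. This class lies in $\cS^{ab}$, and the claim follows.

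Let $\cB$ be the space of commutator forms of the classes in $\cS^*$. By Maschke's theorem, there is an $E^\times$-equivariant linear map $\beta\mapsto\psi_\beta$ on $\cB$ such that each pair $(\beta,\psi_\beta)$ comes from a class in $\cS^*$. Let $\cB_0$ consist of the forms for which this pair satisfies~\eqref{inner}. The group $\cS^{ab}+\cS^*$ has order $|\cS^{ab}||\cB|$, and~\eqref{inner} defines a subgroup of index at least $|\cB:\cB_0|$ in it. Thus $|\cO|\leq|\cS^{ab}||\cB_0|$, and it suffices to prove that $\dim\cB_0\leq\gamma^2e'$.

Let $\beta_j\in\cB_0$ and $\mu_j\in E$. Equivariance and~\eqref{inner} show that
\begin{equation}\label{semi}
\sum_j\beta_j(\mu_j\,\cdot,\mu_j\,\cdot)=0\quad\text{implies}\quad\sum_j\beta_j(\mu_j\,\cdot,\cdot)=0.
\end{equation}
For a bi-additive map $\beta:L\times L\to M$ and $l,l'\in L$, there is a unique expansion
$$\beta(\mu l,\nu l')=\sum_{0\leq s,s'<\dim E}a_{ss'}\mu^{2^s}\nu^{2^{s'}}\qquad(\mu,\nu\in E)$$
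with $a_{ss'}\in M\otimes E$. Put $\hat\beta(l,l')=a_{00}$. Then $\hat\beta$ is $E$-bilinear, so it lies in an $E$-space of dimension at most $\gamma^2e'$. The coefficients $a_{ss}$ are the Galois conjugates of $a_{00}$, and
$$\sum_{\lambda\in E^\times}\mathrm{Tr}(\lambda^{-1})\beta(\lambda l,\lambda l')=\sum_sa_{ss},\qquad\sum_{\lambda\in E^\times}\mathrm{Tr}(\lambda^{-1})\lambda=1.$$

Let $(\beta_j)$ be a basis of $\cB_0$. Suppose that $\sum_j\mu_j^2\hat\beta_j=0$ is a shortest non-trivial dependence, with some $\mu_j=1$. Apply the first identity to $\sum_j\beta_j(\mu_j\,\cdot,\mu_j\,\cdot)$, and then use~\eqref{semi} and the second identity. We obtain $\sum_j\beta_j(\mu_j\,\cdot,\cdot)=0$, and hence $\sum_j\mu_j\hat\beta_j=0$. Minimality gives $\mu_j=\mu_j^2$ for all $j$, so the $\beta_j$ are dependent over $\F_2$, a contradiction. Thus the $\hat\beta_j$ are independent over $E$, as required.
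\end{proof}

\section{The proofs of the lower bounds}\label{sec:lower}
In this section $\Delta$ is discrete. It is either free of rank $r\geq2$, or the free product $W_d$ of groups $\langle x_1\rangle,\dots,\langle x_d\rangle$ of order $2$. We first find a large free module near the top of $\Delta$, and then count its quotients. Sections of free subgroups of large index are used for a similar purpose by Barnea and Schlage-Puchta~\cite{BS}.

\begin{lemma}\label{seed}
Let $Q$ be a finite $2$-quotient of $\Delta$. For all large $t$, there are normal subgroups $N_1\leq N_0$ of $2$-power index such that $N_0/N_1\cong(\F_2Q)^t$ and $\log|\Delta:N_0|=O(t)$, and such that $\Delta/N_1$ has exponent $O(t^{1/4})$. The implied constants do not depend on $Q$.
\end{lemma}
\begin{proof}
Choose a chain of normal subgroups of $\Delta$, one of each index $q=2^j$, which is cofinal among the normal subgroups of $2$-power index. Its intersection is trivial. Let $K$ be the term of index $q$, with $q$ large, and put $P=\Delta/K$. Then $K$ is free and $P$ maps onto $Q$. The module $W=K/K^2$ has dimension $\kappa q+1$. It is the cycle space of the Cayley graph of $P$, so there is an exact sequence
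$$0\to W\to C\to\F_2P\to\F_2\to0,$$
where $C$ is the permutation module on the edges. Using this sequence twice in Tate cohomology gives
$$\dim\hat H^0(P,W\otimes W)\leq\dim\hat H^0(P,C\otimes C)+2\dim\hat H^{-2}(P,C)+\dim H_3(P,\F_2).$$
The first term on the right counts the non-regular orbits on pairs of edges. It is at most the sum of the orders of the centralisers in $P$ of the involutory generators, which is $o(q)$. The other terms are $O(1)$ and $O(j^3)$. Filtering three tensor factors by trivial modules, we get $\dim\hat H^0(P,W^{\otimes5})=o(q^4)$.

Let $D_i$ be the dimension subgroups of $K$ over $\F_2$. Then $\log|\Delta:D_5|=O(q^4)$, and the exponent of $\Delta/D_6$ divides $8q$. The module $Y=D_5/D_6$ is the fifth Lie power of $W$. It has dimension $(1+o(1))(\kappa q)^5/5$ and, as $5$ is odd, it is a direct summand of $W^{\otimes5}$. The number of free summands of $Y$ is the rank of the norm map, which is
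$$\dim Y^P-\dim\hat H^0(P,Y)\geq(\kappa^5/5-o(1))q^4.$$
Take $q$ minimal with $\kappa^5q^4/6\geq t$, and put $N_0=D_5$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{Main3}]
Let $c$ be a large power of $2$.

If $\Delta$ is free, let the first generator act on $V=\F_2^{ct}$ with $t$ unipotent Jordan blocks of size $c$. Let the other generators act in any way that preserves the radical series and is trivial on its factors. There are $2^{(r-1)t^2c(c-1)/2}$ such actions.

If $\Delta=W_d$, let $\langle x_1,x_2\rangle$ act on $V=V_1\oplus V_2$, where each $V_i$ is free of rank $t$ over the dihedral group of order $c$. For $i\geq3$, let $x_i$ act as $1+u_i$, with $u_i\in\Hom(V_1,V_2)$ arbitrary. There are $2^{(d-2)c^2t^2}$ such actions.

In both cases, all the actions factor through a finite $2$-group $Q$ depending only on $c$ and $\Delta$. Moreover, a fixed set of at most $2t$ vectors generates $V$ under the generators whose action was prescribed. So distinct actions give distinct kernels in $(\F_2Q)^{2t}$. Apply Lemma~\ref{seed}, with $t$ chosen so that $\dim V=(1-O(1/c))m$. We obtain $2^{(\kappa/2-O(1/c))m^2}$ normal subgroups of a common index $2^{m'}$, where $0\leq m-m'=O(m/c)$. Letting $c\to\infty$ proves sharpness.

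Each of these subgroups contains a normal subgroup of index exactly $2^m$, and the latter lies in at most $2^{m(m-m')}$ of them. A group of order $2^m$ is the quotient of $W_d$ by at most $2^{dm}$ normal subgroups. The lower bound on $g_d(m)$ follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Main2}]
The quotients $W_d/N$ of order $2^{m'}$ constructed above have exponent dividing some power $\ell\geq4$ of $2$, with $\ell=O(m^{1/4})$. Let $\mathcal{W}$ be the Coxeter group obtained from $W_d$ by imposing the relations $(x_ix_{i+1})^{\ell_i}=1$, where $\ell_1=2\ell$ and $\ell_i=\ell$ for $1<i<d$.

The Cayley graph of $\mathcal{W}$ is a tree of polygons glued along edges. For $i<j$, the shortest cycle through the $x_i$-edge and the $x_j$-edge at a vertex has length $2+\sum_{i\leq k<j}(2\ell_k-2)\leq2d\ell$. No non-trivial permutation of the generators preserves these numbers.

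The reflection representation of $\mathcal{W}$ is faithful and is defined over $\Z[2\cos(\pi/2\ell)]$. The generators are congruent to $1$ modulo the unique prime above $2$. Hence reduction modulo $2^j$ gives a $2$-group of order $2^{O(\ell j)}$. The matrix entries of a word of length at most $2d\ell$, and their Galois conjugates, have absolute value $2^{O(\ell)}$. So for some $j=O(\ell)$, no non-trivial element of this length is killed. Let $R$ be the kernel of $W_d$ on this reduction, so that $\log|W_d:R|=O(\sqrt m)$.

The group $W_d/(N\cap R)$ is a quotient of $\mathcal{W}$, and the two Cayley graphs have the same cycles of length at most $2d\ell$ through a vertex. Thus the generator labelling an edge can be recognised from the graph alone. It follows that these graphs are GRRs, and that distinct subgroups $N\cap R$ give non-isomorphic graphs. The map $N\mapsto N\cap R$ multiplies the index by $2^{O(\sqrt m)}$ and has fibres of size $2^{O(m^{3/2})}$. The result follows.
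\end{proof}

\section{The proof of Theorem~\ref{Main1}}\label{sec:DRR}
Let $\Delta$ be free on $S=\{s_1,\dots,s_r\}$, let $\kappa=r-1$, and put $\nu(m)=\kappa m^2/2$. A \emph{quotient} is a finite group $G=\Delta/N$, together with the images of the $s_i$, for which we use the same names. Its Cayley digraph $\Gamma$ has one arc from $g$ to $s_ig$ for each $g$ and $i$. In this section loops and multiple arcs are allowed, and automorphisms act on arcs as well as on vertices. Call $G$ \emph{bad} if $\Aut(\Gamma)\neq G$.

The plan is as follows. A bad digraph has a transitive group of automorphisms with $r$ generators, one of which has bounded order. Such generators have too few ways to act on a large abelian section of $G$. Most of the work concerns vertex-stabilisers that are very large.

\subsection{Full families}
A \emph{family} is a sequence of sets $\mathcal{F}_m$ of quotients of order at most $2^m$, where $m$ runs through a sequence tending to infinity. It is \emph{full} if $\log|\mathcal{F}_m|=\nu(m)-o(m^2)$. A group or set attached to each member of a family is \emph{small} if it has size $2^{o(m)}$. It is \emph{large} if it has size at least $2^{\delta m}$, for some fixed $\delta>0$.

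If a full family is split into $2^{o(m^2)}$ classes, then one class is full. We pass to such classes, and to subsequences, without comment. In particular, any group attached to a family may be assumed to be either small or large.

Let $|\Delta:N|=2^k$, where $k\leq l\leq m$. By Corollary~\ref{free},
\begin{equation}\label{below}
N\text{ contains at most }2^{\nu(l)-\nu(k)+o(m^2)}\text{ normal subgroups of $\Delta$ of index at most }2^l.
\end{equation}
Also, for every $\Delta/N$-module $V$ of $2$-power order,
\begin{equation}\label{homs}
\log|\Hom_\Delta(N,V)|\leq(\kappa k+o(m))\log|V|.
\end{equation}
By~\eqref{below}, if each member of a full family is replaced by a large image, of order $2^k$, then we obtain a full family with $k$ in place of $m$.

We need an elementary bound. If $L$ is characteristically simple and is not a $p$-group, then $|\Aut(L)|_p\leq|L|^3$. Consequently, writing $F^*$ for the generalised Fitting subgroup,
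\begin{equation}\label{fit}
|Q|_p\leq|F^*(Q)|^3\quad\text{whenever }O_p(Q)=1.
\end{equation}
It also follows that, if a direct product of $t$ non-abelian simple groups acts faithfully on a group $Q$, then $t=O(\log|Q|)$.

\begin{lemma}\label{typical}
In a full family, we may assume that $G/O_2(G)$ and all chief factors of $G$ are small.
\end{lemma}
\begin{proof}
Fix the abstract chief factors $L_i$. By Corollary~\ref{free}(2),
$$m^2-o(m^2)\leq\sum_p\frac{\mu_p^2}{\log p}-\sum_{L_i\text{ abelian}}\frac{(\log|L_i|)^2}{\log p_i}.$$
Hence $\mu_2=m-o(m)$ and every $L_i$ is small. The group $F^*(G/O_2(G))$ has no composition factor of order $2$, so it is small. Now use~\eqref{fit}.
\end{proof}

The \emph{mass} of a set of isomorphism classes of modules $V$ is the sum of the reciprocals of the orders of their automorphism groups. Suppose that each of them can be realised on a fixed abelian group by one of $t$ tuples from a group $\cP$ of automorphisms, where the set of tuples is closed under conjugation by $\cP$. Then the mass is at most $t/|\cP|$.

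\begin{lemma}\label{mass}
Suppose that each member of a full family has an abelian normal section $V$ of order $2^s$, with $s$ an integer. Then the $\Delta$-modules $V$ have mass at least $2^{\nu(s)-o(m^2)}$.
\end{lemma}
\begin{proof}
Write $V=N_0/N_1$, with $|\Delta:N_0|=2^k$, and choose $N_0$, $N_1$ and $N$ in turn. By~\eqref{below} and~\eqref{homs}, the size of the family is at most the mass multiplied by
$$2^{\nu(k)+\kappa ks+\nu(m)-\nu(k+s)+o(m^2)}=2^{\nu(m)-\nu(s)+o(m^2)}.\qedhere$$
\end{proof}

\begin{lemma}\label{layer}
Suppose that each member $G$ of a full family lies in a group $A$, and contains a normal $2$-subgroup $P$ of $A$ with $G/P$ small. Then we may assume that $A$ has normal subgroups $P_1\leq P_0\leq P$ such that $G/P_0$ is small and $P_0/P_1$ is large and elementary abelian.
\end{lemma}
\begin{proof}
Let $Z$ be maximal among the abelian normal subgroups of $A$ in $P$, and let $C$ be its centraliser in $P$. Then $Z$ is the centre of $C$. If $C$ had class $c\geq3$, then $\gamma_{c-1}(C)Z$ would be a larger abelian normal subgroup. If $C/Z$ had exponent $2^e\geq4$, then so would $C^{2^{e-1}}Z$. Hence $C/Z$ is elementary abelian. Put $|Z|=2^s$ and $|G:C|=2^k$.

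There are at most $2^s$ abstract groups $Z$, and $\Aut(Z)$ is an extension of a $2$-group by a product of groups $\GL_j(2)$ acting on sections of $Z$. The image of $\Delta$ lies in the preimage $\cP$ of a parabolic subgroup whose blocks are chief factors of $G$. There are at most $2^s$ conjugacy classes of such preimages. As $|\Aut(Z)|_2\leq2^{s^2/2}$, Lemma~\ref{typical} gives $|\cP|\leq2^{s^2/2+o(m^2)}$. So the modules $Z$ have mass at most $2^{\nu(s)+o(m^2)}$.

The quotient $G/P$ and the module $Z$ determine $G/C$. Choose these first, then $G/Z$, and then $G$. By~\eqref{below} and~\eqref{homs}, the logarithm of the size of the family is at most
$$\nu(s)+\nu(m-s)-\nu(k)+\kappa(m-s)s+o(m^2)=\nu(m)-\nu(k)+o(m^2).$$
Thus $G/C$ is small. If $C/Z$ is large, it is the required section. Otherwise $G/Z$ is small, and $Z$ is large. By Lemma~\ref{mass}, we cannot have $\log|\Aut(Z)|=o(m^2)$. So $Z/Z^2$ is large, and it is the required section.
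\end{proof}

After factoring out $P_1$, we have a full family in which $A$ has an elementary abelian normal $2$-subgroup $V\leq G$ with $G/V$ small. We call $V$ a \emph{layer}. Note that $\dim V=m-o(m)$.

\subsection{Changing the generators}
Let $G$ be bad. A \emph{minimal overgroup} is a subgroup $A$ of $\Aut(\Gamma)$ in which $G$ is maximal. Given $A$, let $B$ be the stabiliser of the vertex $v=1$, let $K$ be the core of $G$, and let $W$ be a minimal normal subgroup of $A/K$. The following facts will be used repeatedly.

We have $SB\subseteq BS$, and the composition factors of $B$ are sections of $\Sym(r)$. Since $\Gamma$ is strongly connected, each non-trivial element of $B$ has a conjugate $w\in B$ which moves an arc leaving $v$. Then $A=\langle G,w\rangle$ and $Bs_iw=Bs_j$ for some $i\neq j$. If $N\leq K$ is normal in $A$, then $A/N$ is a minimal overgroup of $G/N$.

The group $A/K$ is primitive on the cosets of $G$, and $B$ is regular on these cosets. So $|B|\leq|W|$. If $W$ is a $p$-group, then $A/K=W\rtimes G/K$, the $G$-module $W$ is irreducible, $O_p(G/K)=1$, $|B|=|W|$ and $p\leq r$. In that case,
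\begin{equation}\label{cover}
A=GO_p(A)\quad\text{or}\quad|B|\leq|K:O_p(K)|^3.
\end{equation}
Indeed, if $O_p(A)\leq K$, then $F^*(A/O_p(A))\leq K/O_p(A)$ and~\eqref{fit} applies.

\begin{proposition}\label{frame}
No full family satisfies either of the following conditions.
\begin{enumerate}
\item Each $G$ lies in a finite group $A=\langle G,w\rangle$, which has a small subgroup $B\ni w$ with $SB\subseteq BS$. We have $w^p=1$ for a prime $p\leq r$, and $Bs_iw=Bs_j$ for some $i\neq j$. Moreover, $A$ has a normal $2$-subgroup $P\leq G$ with $G/P$ small and $B\cap P=1$.
\item Each $G$ has a minimal overgroup for which $G/K$ is small, $W$ is a $p$-group and $\log|W|=o(m^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (2), put $P=O_2(K)$ and choose $w$ of order $p$ as above. We may assume that $B$ is large, as otherwise (1) holds. If $p=2$, then $A=GO_2(A)$ by~\eqref{cover}, so $B\cap O_2(A)\neq1$. In this case we take $w$ to be conjugate to an involution in $Z(B)\cap O_2(A)$.

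In (1), let $\Gamma$ now denote the digraph on the cosets $Bg$ with arcs from $Bg$ to $Bsg$, and put $v=B$. In both cases we may assume that there is a layer $V$, and $V$ acts freely on $\Gamma$. Put $A_0=A/V$ and $\Gamma_0=\Gamma/V$. Renumber so that $Bs_1w=Bs_2$, and let
$$H=\langle w,s_1,s_3,\dots,s_r\rangle\leq A_0.$$
The $H$-orbit of $v$ contains all out-neighbours of $v$, so $H$ is transitive on $\Gamma_0$ (compare~\cite[Lemma~3.2]{PSV}).

\emph{Step 1: there are $2^{o(m^2)}$ choices for $(A_0,\Gamma_0,S,w)$.} In (1), the group $A_0$ is small and $(r+1)$-generated, and $\Gamma_0$ is determined by at most $r+1$ subgroups. So the claim follows from Theorem~\ref{Main3}.

In (2), there are $2^{o(m^2)}$ choices for $G/V$, for $K/V$ and for the module $W$. The stabiliser $U$ in $W$ of a vertex of $\Gamma/K$ has codimension $j=o(m)$, so $j<\dim W$. Let $F\leq W^*$ be its annihilator. As $|U:U\cap U^s|\leq r$, we have $F+\sum_{s\in S}Fs=F\oplus D$ with $\dim D=O(1)$. Specify a basis of $D$, and the coefficients expressing the images under $S$ of a basis of $F$ in terms of these two bases. The difference of two solutions spans a submodule of dimension at most $j$, and so is zero. Hence there are $2^{O(j^2+\log|W|)}$ choices for $U$.

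The image of $B$ is generated by $U$ and at most $j$ further cosets of $U$, which gives $2^{o(m^2)}$ choices. There are $|B|^{O(1)}$ choices for $w$ and for the arc-stabilisers. These data determine the action of $A/K$ on $\Gamma/K$. Finally, $A_0$ is the group of all its lifts to $\Gamma_0$.

Fix these data. Let $\wt A$ be the group of pairs consisting of an element of $A_0$ and a lift of it to the universal covering tree of $\Gamma_0$. Then $\wt A/\Pi=A_0$, where $\Pi$ is the fundamental group of $\Gamma_0$. The covering $\Gamma\to\Gamma_0$ gives an equivariant surjection $\phi:\Pi\to V$, and $A=\wt A/\ker\phi$. Thus $\ker\phi$ determines the quotient $G$ up to $|V|^r$ choices. Let $\wt H$ be the preimage of $H$ in $\wt A$. It is generated by a vertex-stabiliser, which is isomorphic to $H_v$, and at most $r$ further elements.

\emph{Step 2: if $M$ is an irreducible $\F_2H$-module, then $\dim\Hom_{\wt H}(\Pi,M)=o(m)\dim M$.} Suppose first that $|B|_2$ is small. Then $\dim H^1(\wt H,M)\leq(r+\log|B|_2)\dim M$. Also $|H|_2$ is small, so Lemma~\ref{crude} gives $\dim H^2(H,M)=o(m)\dim M$. Now use~\eqref{five}.

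This leaves (2) with $p=2$. Here $w$ is centralised by a vertex-stabiliser of $A_0$, so all its $A_0$-conjugates are $H$-conjugates. They generate a normal $2$-subgroup $R\leq H$. This subgroup acts trivially on $M$ and maps onto $W$. Its vertex-stabilisers and arc-stabilisers embed in $W$ with codimension $o(m)$, and $|H_v:R_v|$ is small.

Given a cocycle $\wt H\to M$, extend its restriction to the lift of $R_v$ to a linear map $\lambda:W\to M$. Each of the $r$ generators $h$ of $H$ has a lift moving the base vertex by distance at most $1$. So $\lambda^h-\lambda$ vanishes on a fixed subspace of codimension $o(m)$. Moreover, $\dim\Hom_H(W,M)\leq\dim M$, since $w$ generates $W$ under $H$. Hence $\lambda$ lies in a space of dimension $o(m)\dim M$, and it follows that $\dim H^1(\wt H,M)=o(m)\dim M$.

Let $\Pi_1$ be the kernel of $\wt H\to A/K$, and put $\overline H=\wt H/\Pi_1$. The group $\Pi_1/\Pi$ is small. Apply Lemma~\ref{crude} along a chief series from $\Pi$ up to $\Pi_1$. If some factor acts non-trivially on $M$, we are done by~\eqref{five}. Otherwise, it suffices to bound the space of classes in $H^2(\overline H,M)$ that come from $\Hom_{\wt H}(\Pi_1,M)$.

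Let $\widehat W$ be the preimage of $W$ in such an extension. The map from $\wt H$ to the extension lifts the stabilisers in $R$ to subgroups of $\widehat W$, compatibly along the arcs of the tree. The commutator form $\beta$ is determined by $\beta(w,\cdot)$, which vanishes on $R_v$. So $o(m)\dim M$ linear conditions make $\widehat W$ abelian. It is then elementary abelian, being generated by $M$ and involutions. Choose a complement to $M$ containing the lift of $R_v$. As before, $o(m)\dim M$ further conditions make this complement invariant under the generators of $H$. The class is then inflated from the small group $\overline H/W$, and Lemma~\ref{crude} completes Step 2.

\emph{Step 3: counting the modules.} By Steps 1 and 2, the size of the family is at most $2^{o(m^2)}$ times the mass of the $\F_2H$-modules of dimension $s=\dim V$. There are at most $\min\{|H|,2^{re^2}\}$ irreducible modules of dimension $e$. As $\log|H|=o(m^2)$, there are $2^{o(m^2)}$ sequences $(M_i)$ of composition factors. Fix one, listed from the top, and put $e_i=\dim M_i$ and $\sigma=\sum e_i^2$.

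Each generator acts as an element of a prescribed coset of the unipotent radical $\mathcal{U}$ of a flag stabiliser, and $\log|\mathcal{U}|=(s^2-\sigma)/2$. So the mass is at most $\pi|\mathcal{U}|^{r-1}$, where $\pi$ is the proportion of elements $y$ in the coset of $w$ with $y^p=1$.

If $p$ is odd, these elements are conjugate under $\mathcal{U}$. As $w$ has at most $p$ eigenvalues,
$$-\log\pi=\sum_{i<j}\dim\Hom_{\langle w\rangle}(M_i,M_j)\geq(s^2/p-\sigma)/2.$$
If $p=2$, then $y$ fixes pointwise a subspace $Z$ of dimension at least $s/2$. There are $2^{O(\sigma)}$ choices for the subspaces that $Z$ induces in the $M_i$. If these have dimensions $z_i$, then there are $2^{\sum_{i<j}z_i(e_j-z_j)}$ choices for $Z$. Each is fixed pointwise by a proportion at most $2^{-\sum_{i<j}z_ie_j}$ of the coset. Hence $-\log\pi\geq s^2/8-O(\sigma)$.

Use these bounds when $\sigma/s^2$ is below a suitable constant, and $\pi\leq1$ otherwise. The mass is then at most $2^{\nu(s)-cs^2}$, where $c>0$ depends only on $r$. So the family is not full.
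\end{proof}

\subsection{Almost invariant subspaces}
Call a subgroup $J$ of a quotient \emph{collapsing} if $SJ\subseteq JS$ and $Js_i=Js_j$ for some $i\neq j$. If $A$ is a minimal overgroup and $Z$ is a normal subgroup with $Z\cap B\neq1$, then $A/Z$ is an image of $G$, and the image of $B$ in it is collapsing.

\begin{lemma}\label{rigid}
There is no full family with the following data attached to each member $G$:
\begin{itemize}
\item a small quotient $\Lambda$ with a collapsing subgroup $J$, and a finite $\F_2\Lambda$-module $M$;
\item a $J$-submodule $F$ which generates $M$, contains no non-zero $\Lambda$-submodule, and satisfies $|F:F\cap Fs|\leq r$ for all $s\in S$;
\item a submodule $M_0$ such that $F\cap M_0$ is small, and $M/M_0$ or its dual is isomorphic to a large normal section of $G$.
\end{itemize}
\end{lemma}
\begin{proof}
We may fix $\Lambda$ and $J$. Choose a common transversal $T$ for the left and the right cosets of $J$ in $JSJ$. Then $|T|\leq r-1$ and $\Lambda=\langle J,T\rangle$. Put $V=M/M_0$ and $s=\dim V$, and let $\overline F$ be the image of $F$ in $V$. Identify $V$ with $\F_2^s$ so that a composition series becomes a standard flag. By Lemma~\ref{typical}, the stabiliser $\cP$ of this flag has order $2^{s^2/2+o(m^2)}$.

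There are at most $2^{O(m)}|\cP|^{r-1}$ choices for $\overline F$ together with the action of $T$ on $V$. Indeed, fix $h\in T$. Given $\overline F$, there are $2^{O(m)}$ choices for $\overline Fh$, and hence $2^{O(m)}|\cP|/|\overline F^{\cP}|$ choices for the action of $h$. Now sum over $\overline F$, noting that $\cP$ has at most $2^s$ orbits on subspaces.

For $h\in T$, put $F_h=F\cap Fh^{-1}$. Choose a basis of $F$ compatible with $F\to\overline F$. As $F\cap M_0$ is small, there are $2^{o(m^2)}$ further choices for the subspaces $F_h$ and the maps $h:F_h\to F$. Let $\mathcal{X}\subseteq J$ be a set of size $o(m)$ which contains, for each $h$, generators and a left transversal of $J_h=J\cap hJh^{-1}$. There are $2^{o(m^2)}$ choices for the restrictions of the elements of $\mathcal{X}$ to a fixed complement of $\bigcap_hF_h$ in $F$.

We claim that these data determine the action of $J$ on $F$. Suppose that $\rho$ and $\rho'$ are two such actions. Put $\partial(g)=\rho(g)-\rho'(g)$ and $D=\sum_{g\in J}F\partial(g)$. The identity
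\begin{equation}\label{cocycle}
\partial(gg_1)=\partial(g)\rho(g_1)+\rho'(g)\partial(g_1)
\end{equation}
shows that $D$ is $\rho$-invariant. Fix $h\in T$ and put $D'=\{f\in D\cap F_h\mid fh\in D\}$. This subspace is invariant under $\rho(J_h)$.

For $g\in J$, write $gh=h'g'$ with $h'\in T$ and $g'\in J$. If $f\in F_{h'}$, then $f\partial(g)\in F_h$ and $f\partial(g)h=fh'\partial(g')$. So $F_{h'}\partial(g)\leq D'$. For $g\in\mathcal{X}$, the map $\partial(g)$ vanishes on the chosen complement, and hence $F\partial(g)\leq D'$. By~\eqref{cocycle}, this holds for all $g\in J$, so $D=D'$. As $h$ was arbitrary, $D$ is a $\Lambda$-submodule contained in $F$. Thus $D=0$, which proves the claim.

Since $JT=TJ$, the module $V$ is spanned by the images of $\overline F$ under words in $T$, and the action of $J$ on these images is now determined. So the modules $V$, and their duals, have mass at most $2^{o(m^2)}|\cP|^{r-2}$. This contradicts Lemma~\ref{mass}.
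\end{proof}

\begin{corollary}\label{collapse}
There is no full family in which each $G$ has a layer $V$ and a collapsing subgroup $J$ such that the core of $J\cap V$ is small. In particular, there is no full family in which each $G$ has a small collapsing subgroup.
\end{corollary}
\begin{proof}
Factor out the core, and let $M$ be the submodule generated by $F=J\cap V$. If $M$ is large, apply Lemma~\ref{rigid} with $\Lambda=G/V$ and $M_0=0$. If $M$ is small, factor it out too, and apply Proposition~\ref{frame}(1) with $A=G$, $B=J$ and $w=1$. The last assertion follows using Lemma~\ref{layer}.
\end{proof}

\subsection{Completion of the proof}
We need one more piece of group theory.

\begin{lemma}\label{power}
Let $Y=T_1\times\dots\times T_\ell$, where each $T_i$ is isomorphic to a non-abelian simple group $T$. Let $R\leq Y$ have all its composition factors of order at most $r!$, and let $R_i$ be its projection to $T_i$. Let $I_1$ be the set of indices with $1\neq R_i\neq T_i$, and let $I_2$ be the set of the other indices with $T_i\not\leq R$. Then $|T|^{\lceil|I_2|/2\rceil}$ divides $|Y:R|$, and $|T|^{|I_1|+|I_2|}\leq|Y:R|^{O(1)}$.
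\end{lemma}
\begin{proof}
The projection of $R$ to the coordinates with $R_i=T_i$ is a direct product of diagonal subgroups. It is a direct factor of $R$, because $T$ is not a composition factor of the projection to the other coordinates. So $|Y:R|$ is divisible by $|T|^{\lceil|I_2|/2\rceil}\prod_{i\in I_1}|T_i:R_i|$.

It remains to see that $|T|\leq|T_i:R_i|^{O(1)}$ for $i\in I_1$. For groups of Lie type of bounded rank, this holds for every proper subgroup. By Babai, Cameron and P\'alfy~\cite{BCP}, a group with bounded composition factors has order $2^{O(k)}$ if it is a permutation group of degree $k$, and order $q^{O(k)}$ if it is a completely reducible subgroup of $\GL_k(q)$. A unipotent subgroup of a simple classical group $T$ has order at most $|T|^{1/2}$. These facts cover the alternating groups and the classical groups of large rank.
\end{proof}

\begin{theorem}\label{bad}
No full family consists of bad quotients.
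\end{theorem}
\begin{proof}
Suppose otherwise, and choose a minimal overgroup of each member. If $G/K$ is large, replace $G$ by $G/K$. If it is small, apply Lemma~\ref{layer} with $P=O_2(K)$. We may thus assume that either $K=1$, or $G/K$ is small and there is a layer $V\leq K$. In the second situation $B$ is large, by Proposition~\ref{frame}(1).

\smallskip
\emph{Case 1: $W$ is a $p$-group with $p$ odd.} Suppose that $A=GO_p(A)$. Then $A/O_p(A)$ is the quotient of $G$ by a subgroup of odd order, so these groups form a full family. The image of $B$ has odd order, so it is small. Proposition~\ref{frame}(1), applied to $A/O_p(A)$ and the image of an element $w$ of order $p$, gives a contradiction.

Hence $K\neq1$, and $|W|=|B|\leq2^{3m}$ by~\eqref{cover}. This contradicts Proposition~\ref{frame}(2).

\smallskip
\emph{Case 2: $W$ is a $2$-group.} As $O_2(G/K)=1$, we are in the second situation. By~\eqref{cover}, $A=GO_2(A)$. So the $A$-chief factors of $2$-power order in $K$ are $G$-chief factors, and they are small. By Proposition~\ref{frame}(2), we may assume that $\log|W|\geq\delta m^2$ for some $\delta>0$.

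The group $U=B\cap O_2(A)$ embeds in $W$, so it is elementary abelian. It has small index in $B$. Let $R$ be its normal closure in $A$. The image of $B$ in $A/R$ is small and collapsing, and it meets $O_2(A/R)$ trivially. By Proposition~\ref{frame}(1), the group $A/R$ is small.

We claim that $U\cap Z(R)\neq1$. Let $Y\leq R$ be minimal among the normal subgroups of $A$ not contained in $K$. Then $|Y\cap U|\geq|W|/2^m$. Suppose that $[Y,R]\neq1$. As $[Y,R]<Y$, it lies in $K$. Let $L$ be a quotient of it which is an $A$-chief factor. Commutation induces a bi-additive map $Y\times R\to L$, which vanishes on $(Y\cap U)\times U$. Since $|R:U|\leq2^m$, the left kernel meets $Y\cap U$ in a subgroup of index at most $|L|^m=2^{o(m^2)}$. So the left kernel is a normal subgroup of $A$ which is smaller than $Y$ and is not contained in $K$. This contradiction gives $Y\leq Z(R)$, and proves the claim.

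Let $Z$ be the normal closure of $U_0=U\cap Z(R)$. It is an $\F_2[A/R]$-module, and $Z\cap B=U_0$. Let $F$ and $M_0$ be the annihilators of $U_0$ and $Z\cap V$ in $M=Z^*$. As $U_0$ generates $Z$, the subspace $F$ contains no non-zero submodule. Moreover, $F+M_0=M$ and $|F\cap M_0|\leq|G:V|$. Lemma~\ref{rigid}, with $\Lambda=A/R$, shows that $Z\cap V$ is small.

Hence the groups $A/Z$ form a full family, with layer $VZ/Z$ and collapsing subgroup $BZ/Z$. Let $Z_1/Z$ be the core of the intersection of these two subgroups. Then $Z_1\leq O_2(A)$, so $Z_1=(Z_1\cap U)Z$. Thus $Z_1$ is centralised by $U$, and therefore by $R$. It follows that $Z_1\cap U\leq U_0$ and $Z_1=Z$. This contradicts Corollary~\ref{collapse}.

\smallskip
\emph{Case 3: $W=T^\ell$ is non-abelian.} We first reduce to the following configuration.
\begin{itemize}
\item[$(*)$] The group $A$ has a normal subgroup $Y\cong T^\ell$, one of whose simple factors lies in $B$. The group $G$ has a normal $2$-subgroup $P$ of small index, such that an element of $P$ which normalises a simple factor of $Y$ also centralises it.
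\end{itemize}

Suppose that $K=1$. The group $A$ acts faithfully on its socle, which is isomorphic to $W$ or $W\times W$. So there are only $2^{O(m\log m)}$ quotients $G$ with $\log|W|=O(m)$. By Lemma~\ref{power}, we may therefore assume that some simple factor lies in $B$, so that $|T|\leq r!$, and that $\ell>m$. Put $Y=W$ and $P=O_2(G)$.

Suppose that the normaliser in $P$ of a factor $T_1$ acts non-trivially on it. Its fixed points form a proper non-trivial subgroup $C$ of $T_1$, and the $G$-conjugates of $C$ generate a subgroup $C^\ell$. This subgroup is not normal in $A$, so it lies in $G$ by maximality. That contradicts $\ell>m$. Hence $(*)$ holds.

Suppose next that $G/K$ is small. As $W$ is large, Lemma~\ref{power}, applied to the action on $\Gamma/K$, shows that $|T|\leq r!$ and $\ell\geq\delta m$ for some $\delta>0$. It also shows that all but $o(m)$ of the simple factors of $W$ lie in the image of $B$. We regard these factors as subgroups of $B$. If one of them centralises $K$, then it is a component of $A$. Its normal closure $Y$ then satisfies $(*)$, with $P=V$.

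If none of them centralises $K$, then $\ell=O(m)$. One of them centralises the small group $K/V$, so $A/V$ has a minimal normal subgroup $Y_0\cong T^\ell$ with small quotient. This subgroup acts faithfully on some $A$-composition factor $L$ of $V$, so $L$ is large. Now $A/V$ embeds in the direct product of $\Aut(Y_0)$ and that small quotient, and it is $(r+1)$-generated. Hence there are $2^{o(m^2)}$ choices for $(A/V,S)$, and at most $|A/V|$ choices for $L$. This contradicts Lemma~\ref{mass}.

So $(*)$ holds. Let $\Sigma$ be the $Y$-orbit of $v$, and use the notation of Lemma~\ref{power} with $R=Y_v$. The setwise stabiliser $P_\Sigma$ has at most $|G:P|$ orbits on $\Sigma$. Map each $u\in\Sigma$ to the tuple of projections of $Y_u$ to the factors indexed by $I_1$. This map is $P_\Sigma$-equivariant, and its image has at least $5^{|I_1|}$ elements. By $(*)$, the group $P_\Sigma$ acts on the image through a $2$-subgroup of $\Sym(I_1)$, which has order at most $2^{|I_1|}$. Hence $(5/2)^{|I_1|}\leq|G:P|$.

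Also $|\Sigma|$ divides $|G|$, so Lemma~\ref{power} gives $3^{|I_2|/2}\leq|G:P|$. Therefore $|\Sigma|\leq|T|^{|I_1|+|I_2|}$ is small. The group $G\cap BY$ is regular on $\Sigma$, so it is small. Thus the groups $A/Y$ form a full family with a small collapsing subgroup $BY/Y$. This contradicts Corollary~\ref{collapse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Put $m=\log n$. By Theorem~\ref{bad}, there exists $\delta'>0$ such that, for large $m$, at most $2^{\nu(m)-\delta'm^2}$ quotients of order at most $n$ are bad. Every Cayley digraph of out-valency $r$ that is not a DRR comes from one of these.

By Theorem~\ref{Main3}, there are $2^{\nu(m)+o(m^2)}$ quotients of order at most $n$ in all. Those in which some $s_i$ is trivial, or two of the $s_i$ are equal, are quotients of a free group of rank $r-1$, and so form a vanishing proportion. Every other quotient that is not bad gives a DRR of out-valency $r$, and each DRR arises from at most $r!$ quotients. Hence $DRR_r(n)$ and $DCAY_r(n)$ are both $2^{\nu(m)+o(m^2)}$, and the theorem follows with $\delta=\delta'/2$.
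\end{proof}

\end{document}
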